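\documentclass[12pt]{amsproc}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{remark}[theorem]{\sc Remark}

\begin{document}

\title[Relative commuting probability]{A short proof of the Detomi--Shumyatsky theorem on relative commuting probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a random element of a subgroup $K$ of a finite group $G$ commutes with a random element of $G$ with probability at least $\epsilon>0$. Detomi and Shumyatsky found subgroups $T\trianglelefteq G$ and $B\leq K$ for which $[G:T]$, $[K:B]$ and $|[T,B]|$ are bounded in terms of $\epsilon$ alone. We give a short proof of their theorem from first principles. It uses neither bounded generation nor any theorem of BFC, Schur or Baer type. We also obtain explicit bounds.
\end{abstract}

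\maketitle

\section{Introduction}

For subgroups $U$ and $V$ of a finite group $G$, let
$$Pr(U,V)=\frac{|\{(u,v)\in U\times V\ :\ uv=vu\}|}{|U||V|}.$$
Thus $Pr(G,G)$ is the {\it commuting probability} of $G$. The groups for which it stays away from zero were described by P. M. Neumann \cite{neumann}.

\begin{theorem}\label{neumann}
A finite group $G$ with $Pr(G,G)\geq\epsilon>0$ contains a normal subgroup $R$, nilpotent of class at most $2$, for which $[G:R]$ and $|[R,R]|$ are $\epsilon$-bounded.
\end{theorem}

Here a quantity is called $\epsilon$-bounded if it does not exceed some function of $\epsilon$ alone.

The main result of Detomi and Shumyatsky \cite[Proposition 1.2]{DS} is the following relative version. Their theorems on the generalized Fitting subgroup, verbal subgroups, Sylow subgroups and coprime automorphisms are all deduced from it.

\begin{theorem}\label{main}
Let $K$ be any subgroup of a finite group $G$, and suppose that $Pr(K,G)\geq\epsilon>0$. Then one can choose $T\trianglelefteq G$ and $B\leq K$ so that $[G:T]$, $[K:B]$ and $|[T,B]|$ are all $\epsilon$-bounded.
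\end{theorem}

The proof in \cite{DS} starts, as Neumann's does, from the elements that have few conjugates. A bounded generation lemma \cite[Lemma 2.1]{eberhard} extends this property to the subgroups they generate. A strengthening of B. H. Neumann's BFC-theorem, due to Acciarri and Shumyatsky \cite{cri}, and an inequality for quotients then reduce the problem to the case where the normal closure of $B$ is abelian. That case is settled by two lemmas of Baer type, which rest on the theorems of Schur and B. H. Neumann. The later extension to approximate subgroups \cite{DMS} uses Theorem \ref{main} as an input.

Our purpose is to prove Theorem \ref{main} with none of these tools. We count the commutators of the elements that have few conjugates, and then work in the centralizer of those commutators.

The closest earlier argument known to us is that of Eberhard and Shumyatsky \cite[Section 5]{ES}, which treats a pair of {\it normal} subgroups. They apply the bounded generation lemma, show that there are few commutators because each one is attained by many pairs, and finish with Baer's theorem. We use the same counting principle. Bounding the number of commutators is also a classical step in the study of BFC-groups \cite{bhn,wie}. The sets $X$ and $Y$ below and the estimates for their sizes come from \cite{neumann,DS}, and the monotonicity of $Pr$ is well known (see \cite[Theorem 3.7]{ERL}).

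Two observations account for the simplification. First, monotonicity applied to the pair of centralizers $C_K(y)$, $C_G(x)$ shows at once that $[x,y]$ is attained by many pairs. This removes bounded generation. Secondly, we pass to a centralizer {\it before} bounding any commutator subgroup, so that the only group whose order has to be estimated is abelian. This removes the theorems of BFC, Schur and Baer type. Neither step requires $K$ to be normal.

The resulting bound for $[G:T]$ is larger than the one implicit in \cite{DS}. However, a short supplement using the transfer recovers the index bounds of \cite{DS} and gives an explicit bound for the order.

\begin{proposition}\label{explicit}
Put $n=2/\epsilon$. In Theorem \ref{main} one can arrange that $[K:B]\leq n$, that $[G:T]\leq\lfloor n\rfloor!$, and that $[T,B]$ lies in a normal subgroup of $G$ of order at most $n^{3n^5/2}$.
\end{proposition}

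Section 2 contains the whole proof of Theorem \ref{main}, and yields Theorem \ref{neumann} along the way. Proposition \ref{explicit} is proved in Section 3.

\section{The main result}

We write $x^y=y^{-1}xy$ and $x^V=\{x^v : v\in V\}$, so that $|x^V|=[V:C_V(x)]$ for a subgroup $V$. Commutators are given by
\begin{equation}\label{comm}
[x,y]=x^{-1}x^y=(y^{-1})^xy.
\end{equation}
Fix $G$, $K$ and $\epsilon$ as in Theorem \ref{main}. Put $n=2/\epsilon$ and
$$X=\{x\in K : |x^G|\leq n\},\qquad Y=\{y\in G : |y^K|\leq n\},$$
$$S=\{[x,y] : x\in X,\ y\in Y\}.$$
Each of these three sets is invariant under conjugation by $K$.

The first lemma records the standard averaging facts.

\begin{lemma}\label{average}
Let $U\leq K$ and $V\leq G$. Then
\begin{enumerate}
\item[(a)] $Pr(U,V)\geq\epsilon$;
\item[(b)] $|X|\geq|K|/n$ and $|Y\cap V|\geq|V|/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Counting the commuting pairs by either coordinate gives
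$$Pr(U,V)=\frac1{|U|}\sum_{u\in U}\frac1{|u^V|}=\frac1{|V|}\sum_{v\in V}\frac1{|v^U|}.$$
The first expression shows that $Pr(U,V)\geq Pr(U,G)$, and the second that $Pr(U,G)\geq Pr(K,G)$. This proves (a). The same expressions give
$$\frac2n\leq Pr(K,G)\leq\frac{|X|}{|K|}+\frac1n,\qquad
\frac2n\leq Pr(K,V)\leq\frac{|Y\cap V|}{|V|}+\frac1n,$$
which proves (b).
\end{proof}

Next we count the commutators.

\begin{lemma}\label{count}
The set $S$ has at most $n^2/\epsilon$ elements, and each of them has at most $n^2$ conjugates in $G$.
\end{lemma}

\begin{proof}
Let $s=[x,y]$ with $x\in X$ and $y\in Y$. Every conjugate of $s=x^{-1}x^y$ has the form $a^{-1}b$ with $a,b\in x^G$, so $|s^G|\leq n^2$.

Put $U=C_K(y)$ and $V=C_G(x)$, and suppose that $u\in U$ and $v\in V$ commute. Then $v$ centralizes $ux$ and $u$ centralizes $y$, so \eqref{comm} gives
$$[ux,vy]=[ux,y]=[x,y]=s.$$
By Lemma \ref{average}(a), the number of such pairs $(u,v)$ is at least
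$$\epsilon|U||V|\geq\frac{\epsilon}{n^2}|K||G|.$$
Thus every element of $S$ is the commutator of a proportion at least $\epsilon/n^2$ of the pairs in $K\times G$. Hence $|S|\leq n^2/\epsilon$.
\end{proof}

These two lemmas are all that we need.

\begin{proof}[Proof of Theorem \ref{main}]
Let
$$C=C_G(S),\qquad B=\langle X\rangle,\qquad E=\langle Y\cap C\rangle,$$
and let $T$ be the intersection of the conjugates of $E$ in $G$. By Lemma \ref{count}, the index $[G:C]\leq n^{2|S|}$ is $\epsilon$-bounded. By Lemma \ref{average}(b), we have $[K:B]\leq n$ and $[C:E]\leq n$. So $[G:T]\leq[G:E]!$ is $\epsilon$-bounded too.

To bound $|[T,B]|$, consider
$$N=\langle\,[x,y] : x\in X,\ y\in Y\cap C\,\rangle.$$
As $X$, $Y$ and $S$ are $K$-invariant, $K$ normalizes $C$ and $N$. Let $s=[x,y]$ be one of the displayed generators. Then $s=(y^{-1})^xy$ lies in $C$. It also lies in $S$, which $C$ centralizes, so $s\in Z(C)$. In particular $s$ commutes with $y$, and $x^y=xs$ implies
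$$x^{y^j}=xs^j\quad\text{for all }j\geq0.$$
Since $|x^G|\leq n$, the order of $s$ is at most $n$. Thus $N$ is a subgroup of the abelian group $Z(C)$ generated by at most $|S|$ elements of order at most $n$, and therefore $|N|\leq n^{|S|}$.

Finally, $N$ is normal in $KC$, and the generators of $B$ commute with those of $E$ modulo $N$. Hence $[T,B]\leq[E,B]\leq N$, and the theorem is proved.
\end{proof}

\begin{remark}
If $K=G$, then $R=E$ satisfies the conclusion of Theorem \ref{neumann}.
\end{remark}

\begin{proof}
In this case $E$ is normal in $G$. Moreover $X=Y$, so $E\leq B\cap C$ and $[E,E]\leq[E,B]\leq N\leq Z(C)$.
\end{proof}

\section{Explicit bounds}

We keep the notation $n,X,Y,S$. The only outside result used in this section is the following property of the transfer \cite[10.1.3]{Rob}: if the centre of a group $H$ has finite index $e$, then $h\mapsto h^e$ is a homomorphism from $H$ to $Z(H)$.

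\begin{lemma}\label{closure}
The normal closure $M$ of $S$ in $G$ has order at most $n^{3n^5/2}$.
\end{lemma}

\begin{proof}
Let $x\in X$ and $y\in Y$, and put $H=\langle x,x^y\rangle$. The centre $C_H(x)\cap C_H(x^y)$ of $H$ has index $e\leq n^2$. Since $|y^K|\leq n$, some power $x^l$ with $1\leq l\leq n$ commutes with $y$. The homomorphism $h\mapsto h^{el}$ therefore takes the same value at $x$ and $x^y$, so $[x,y]^{el}=1$. Thus the elements of $S$ have order at most $n^3$.

What remains is the usual argument for Dietzmann's lemma. List the conjugates of the elements of $S$ as $s_1,\dots,s_m$. By Lemma \ref{count}, $m\leq n^4/\epsilon=n^5/2$. Write an element of $M$ as a product of the $s_i$ of minimal length, and among such products choose one whose sequence of subscripts is lexicographically first. The subscripts never decrease, since adjacent factors $s_is_j$ with $i>j$ could be replaced by $s_js_i^{s_j}$. Hence $M=\langle s_1\rangle\cdots\langle s_m\rangle$ and $|M|\leq n^{3m}$.
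\end{proof}

\begin{proof}[Proof of Proposition \ref{explicit}]
Take $B=\langle X\rangle$, and let $T$ be the intersection of the conjugates of $\langle Y\rangle$ in $G$. Lemma \ref{average}(b) gives $[K:B]\leq n$ and $[G:\langle Y\rangle]\leq n$, so $[G:T]\leq\lfloor n\rfloor!$. The elements of $X$ commute with those of $Y$ modulo $M$. Hence $[T,B]\leq M$, and Lemma \ref{closure} applies.
\end{proof}

A factorial cannot be avoided here.

\begin{remark}
Let $\epsilon=1/d$ for an integer $d\geq2$. Whatever bounds are allowed for $[K:B]$ and $|[T,B]|$ in Theorem \ref{main}, the bound for $[G:T]$ must be at least $d!$.
\end{remark}

\begin{proof}
Choose a prime $p$ exceeding the two allowed bounds. Let $G$ be the wreath product of a cyclic group of order $p$ by the symmetric group on $d$ points, and let $K$ be the first factor of the base group. Elements of $K$ have at most $d$ conjugates, so $Pr(K,G)\geq1/d$. The choice of $p$ forces $B=K$. If $t\in T$ did not normalize $K$, then $[x,t]$ would have order $p$ for $1\neq x\in K$, which is impossible. So $T$ normalizes $K$ and, being normal in $G$, normalizes all $d$ factors. It follows that $T$ lies in the base group, whose index is $d!$.
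\end{proof}

\begin{thebibliography}{99}

\bibitem{cri} C. Acciarri, P. Shumyatsky, A stronger form of Neumann's BFC-theorem, Israel J. Math. {\bf 242} (2021), 269--278.

\bibitem{DMS} E. Detomi, M. Morigi, P. Shumyatsky, Commuting probability for approximate subgroups of a finite group, arXiv:2404.12891.

\bibitem{DS} E. Detomi, P. Shumyatsky, On the commuting probability for subgroups of a finite group, Proc. Roy. Soc. Edinburgh Sect. A {\bf 152} (2022), 1551--1564; arXiv:2102.06983.

\bibitem{eberhard} S. Eberhard, Commuting probabilities of finite groups, Bull. London Math. Soc. {\bf 47} (2015), 796--808.

\bibitem{ES} S. Eberhard, P. Shumyatsky, Probabilistically nilpotent groups of class two, arXiv:2108.02021.

\bibitem{ERL} A. Erfanian, R. Rezaei, P. Lescot, On the relative commutativity degree of a subgroup of a finite group, Comm. Algebra {\bf 35} (2007), 4183--4197.

\bibitem{bhn} B. H. Neumann, Groups covered by permutable subsets, J. London Math. Soc. {\bf 29} (1954), 236--248.

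\bibitem{neumann} P. M. Neumann, Two combinatorial problems in group theory, Bull. London Math. Soc. {\bf 21} (1989), 456--458.

\bibitem{Rob} D. J. S. Robinson, A Course in the Theory of Groups, 2nd ed., Springer, New York, 1996.

\bibitem{wie} J. Wiegold, Groups with boundedly finite classes of conjugate elements, Proc. Roy. Soc. London Ser. A {\bf 238} (1957), 389--401.

\end{thebibliography}

\end{document}
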